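\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{\bf Wall Bounded Turbulent Shear Flow: The K\'arm\'an Constant From The Kolmogorov Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The mean velocity of a turbulent flow along a wall grows as $(u_*/\kappa)\ln z$, and recent determinations put $\kappa$ close to 0.39. We obtain this law in a three dimensional randomly stirred model in which the mean shear, the pressure and the blocking by the wall are treated exactly. No cut-off or adjustable length enters the result. The one amplitude in the model is fixed by the Kolmogorov constant $C_K$ of isotropic turbulence, and we find $\kappa=(0.547\pm0.002)\,C_K^{-3/4}$, where the error is a proved bound on a series. For $C_K=1.58$ this gives $\kappa\simeq0.388$.\\\\
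PACS number(s): 47.27.-i, 47.27.N-, 47.27.eb
\end{abstract}
\newpage

Since the work of Prandtl and von K\'arm\'an [1], the mean velocity has been the first test for any theory of turbulence near a plate. Next to the plate the momentum is carried by viscosity. Further out it is carried by eddies, whose size grows with the distance $z$ from the plate. In this second region the mean velocity $U$ obeys the law of the wall,
\be
\frac{U}{u_*}=\frac1\kappa\ln\frac{u_*z}{\nu}+B, \label{law}
\ee
where $u_*^2$ is the wall stress per unit density and $\nu$ is the viscosity. Older pipe data gave $\kappa\simeq0.42$ [2]. More recent values are $0.39\pm0.02$ from experiments [3], and $0.384\pm0.004$ and $0.387$ from simulations of channel and pipe flow [4].

Dimensional arguments give the logarithm but not its coefficient. Chattopadhyay and Bhattacharjee [5] proposed to calculate the coefficient from a randomly stirred model, with the amplitude taken from isotropic turbulence, and found $\kappa\simeq0.52$. We follow their programme and their use of a vector potential. Their calculation, however, leaves the mean shear out of the equation for the fluctuations, and the stress comes from a cross correlation put into the force by hand. It also needs a low momentum cut-off $k_0$. The $z$-dependent factor in their stress integral (eqn.(10) of the preprint) differs from unity by at most $3e^{-k_0z}$, so the $1/z$ tail which yields the logarithm appears only when $e^{-k_0z}$ is replaced by 1.

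Other approaches come closer to the data. Yakhot and Orszag [6] obtained 0.372 through a $K$-$\epsilon$ closure. Lo, L'vov, Pomyalov and Procaccia [7] obtained 0.42 from two measured constants of homogeneous turbulence, after setting to unity an unknown ratio of the outer scale to $z$. Spectral theories [8] similarly have to prescribe which eddies act at height $z$. Values from 0.38 to 0.40 have been drawn from hypotheses about vortex geometry, layer hierarchies and stress oscillators [9]. There are also stochastic models which derive the logarithm, but in them the slope is set by an input amplitude [10]. To our knowledge, none of these calculations obtains $\kappa$ by solving an equation of motion for the fluctuations in the presence of both the shear and the wall. We do so here. The model rests on three assumptions, and no further approximation is made in solving it.

We first describe the flow. The fluid fills $z>0$, the mean flow $U(z)$ is along $x$, and all averages are independent of $x$ and $y$. The velocity $\vec u$ satisfies
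\be
\frac{\partial\vec u}{\partial t}+(\vec v\cdot\vec\nabla)\vec u=-\vec\nabla P+\nu\nabla^2\vec u,\qquad \vec\nabla\cdot\vec u=0,\qquad \vec u|_{z=0}=0. \label{model}
\ee
With $\vec v=\vec u$ this is the Navier Stokes equation. Our {\em first assumption} is that the advecting field $\vec v$ can be replaced by a solenoidal Gaussian field which is white in time [11], the product being read in the Stratonovich sense. This is the linear pressure model [12]. The stirring term conserves energy and momentum, and it supplies both the random force and the effective viscosity, which were separate inputs in [5].

To specify $\vec v$, let $\vec V$ be the homogeneous isotropic field with
\be
\langle V_i(\vec r,t)V_j(0,0)\rangle=2\delta(t)\int\frac{d^3p}{(2\pi)^3}\,\frac{D}{p^{13/3}}\Big(\delta_{ij}-\frac{p_ip_j}{p^2}\Big)e^{i\vec p\cdot\vec r}. \label{V}
\ee
In an unbounded fluid with energy flux $\epsilon$, Kolmogorov scaling requires $\vec v=\epsilon^{1/6}\vec V$ with $D$ a pure number. Our {\em second assumption} is that near the wall the stirring vorticity has this amplitude with the local value $\epsilon(z)$, and that the velocity follows from the Biot-Savart law for an impermeable wall:
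\be
\vec v=\vec\nabla\times\vec A,\qquad -\nabla^2\vec A=\epsilon(z)^{1/6}\,\vec\nabla\times\vec V,\qquad A_x=A_y=\partial_zA_z=0\ \text{ at }z=0. \label{stir}
\ee
For constant $\epsilon$ this is the blocking construction of Hunt and Graham [13]. The uniform sweeping by the largest eddies diverges, as usual, and needs a regulator. It drops out of everything calculated below, so the regulator can be removed. Our {\em third assumption} is the usual local equilibrium. Outside the viscous layer the energy flux equals the production,
\be
\epsilon(z)=\tau(z)S(z),\qquad S=dU/dz, \label{bal}
\ee
where $\tau=-\langle v_zu_x\rangle$ is the turbulent stress.

We fix $D$ by requiring that the model have the correct Kolmogorov constant when there is no wall. Let the spectral tensor of $\vec u$ be $\Phi(p)(\delta_{ij}-p_ip_j/p^2)$. For white stirring, the Gaussian average of the equation for $|\vec u(\vec p)|^2$ closes [12], and in the inertial range it reads
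\be
\frac{\partial\Phi(p)}{\partial t}=2D\epsilon^{1/3}\!\int\!\frac{d^3p'}{(2\pi)^3}\,\frac{p^2p'^2(1-\mu^2)}{|\vec p-\vec p\,'|^{19/3}}\,\frac{1+\mu^2}{2}\,[\Phi(p')-\Phi(p)]. \label{kin}
\ee
Here $\mu$ is the cosine of the angle between $\vec p$ and $\vec p\,'$. The factor $(1+\mu^2)/2$ is half the trace of the product of the two transverse projectors, and is the effect of the pressure. The energy spectrum $C_K\epsilon^{2/3}p^{-5/3}$ corresponds to $\Phi=2\pi^2C_K\epsilon^{2/3}p^{-11/3}$. The flux through a sphere in momentum space is the integral of the transfer over $\vec p$ inside and $\vec p\,'$ outside. With $p'=pe^t$ the integrand does not depend on $\ln p$, whose range has length $t$. The flux is therefore the same through every sphere, and equating it to $\epsilon$ gives
\be
1=\frac{DC_K}{2\pi^2}\Big[J_1'(\beta)-\frac12J_2'(\beta)\Big],\qquad
J_n(\beta)=\int_{-\infty}^\infty\!dt\int_{-1}^1\!d\mu\,\frac{e^{\beta t}(1-\mu^2)^n}{(2\cosh t-2\mu)^{a}},
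\ee
at $a=19/6$, $\beta=11/6$. The integral $J_n$ is the standard convolution of two powers in $d=2n+3$ dimensions, so that for $|\beta|<a<d/2$
\be
J_n=\frac{\sqrt\pi\,n!}{2}\,\frac{\Gamma(\frac d2-a)\,\Gamma(\frac{a+\beta}2)\,\Gamma(\frac{a-\beta}2)}{\Gamma(a)\,\Gamma(\frac{d-a-\beta}2)\,\Gamma(\frac{d-a+\beta}2)}.
\ee
The integral for $J_1'$ converges and is analytic in $a$ up to $a=7/2$, so the derivative of this formula holds at $a=19/6$ too. With $\psi$ the digamma function, we find
\[
J_1'=\frac{729\pi}{910\sqrt3},\qquad \frac{J_2'}{J_1'}=\frac8{11}\Big[\psi(\tfrac52)+\psi(1)-\psi(\tfrac23)-\psi(\tfrac{17}6)\Big],
\]
and hence
\be
D=\frac{1820\sqrt3\,\pi}{729\,\rho\,C_K},\qquad \rho=1-\frac4{11}\Big(\frac{152}{165}+3\ln3-\frac{2\pi}{\sqrt3}\Big)=0.78565\ldots \label{D}
\ee
Nothing in the model can be adjusted after this point.

We now restore the wall, and take Fourier transforms in the $x$-$y$ plane, with wave vector $\vec k$. The Dirichlet and Neumann Green's functions of $k^2-\partial_z^2$ are
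\be
G_k^{D,N}(z,z')=\frac{e^{-k|z-z'|}\mp e^{-k(z+z')}}{2k}.
\ee
By eqn.(\ref{stir}), $w=v_z$ satisfies $\nabla^2w=\epsilon^{1/6}\nabla^2V_z$ and vanishes at the wall. Leaving out the factor $2\delta(t-t')$, its correlation at wave vector $\vec k$ is
\be
C_k(z,z')=\int_0^\infty\!\!\int_0^\infty G^D_k(z,s)\,G^D_k(z',s')\,[\epsilon(s)\epsilon(s')]^{1/6}R_k(s-s')\,ds\,ds', \label{C}
\ee
\[
R_k(r)=Dk^2\int\frac{dq}{2\pi}\,\frac{e^{iqr}}{(k^2+q^2)^{7/6}}.
\]
Note that $R_k>0$, since $(k^2+q^2)^{-7/6}$ is a positive superposition of Gaussians in $q$.

Because eqn.(\ref{model}) is linear in $\vec u$ and the stirring is white, the stress is given exactly by the instantaneous response of the mean flow to $\vec v$ (Novikov's formula [14]). Advection of the mean flow gives the acceleration $-wS\,\hat x$. The accompanying pressure solves $\nabla^2P=-\partial_x(wS)$ with $\partial_zP=0$ at the wall. The total acceleration along $x$ is thus $-(1-k_x^2G_k^N)(wS)$. We correlate this with $w$ and average $k_x^2$ over directions to get
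\be
\tau(z)=K(z)S(z)-\int_0^\infty H(z,z')S(z')\,dz', \label{tau}
\ee
\[
K(z)=\int\frac{d^2k}{(2\pi)^2}\,C_k(z,z),\qquad H(z,z')=\int\frac{d^2k}{(2\pi)^2}\,\frac{k^2}2\,G_k^N(z,z')\,C_k(z,z').
\]
The first term is an eddy diffusivity and the second is the non-local effect of the pressure. There has been no expansion in $S$. In the steady constant stress layer the profile is determined by
\be
\nu S+\tau=u_*^2. \label{mom}
\ee

Let us first neglect $\nu$. For $\epsilon=\epsilon_1/z$, eqn.(\ref{C}) gives $C_k(z,z')=k^{-3}C_1(kz,kz')$. If $S=f/z$ with $f$ constant, we can use $kz$ and $kz'$ as integration variables, and the stress is independent of $z$:
\be
\tau=c\,\epsilon_1^{1/3}f,\qquad K=c_0\,\epsilon_1^{1/3}z. \label{scal}
\ee
The two constants are
\be
c_0=\frac1{2\pi}\big\langle\,\|g\|^2\big\rangle,\qquad c=\frac1{2\pi}\big\langle Q(g)\big\rangle,\qquad Q(g)=\|g\|^2-\frac12(g,G_1^Ng). \label{cc}
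\ee
The norm and the scalar product are those of $L^2(0,\infty)$, and
\[
g(z)=\frac1z\int_0^\infty G_1^D(z,s)\,s^{-1/6}\sigma(s)\,ds,
\]
where $\sigma$ is a stationary Gaussian process with correlation $R_1$. Eqn.(\ref{mom}) now says that $\tau=u_*^2$, and eqn.(\ref{bal}) that $\epsilon_1=u_*^2f$. The logarithmic profile is therefore an exact solution of the full inviscid problem, with $f=u_*/\kappa$ and
\be
\kappa=c^{3/4}. \label{kc}
\ee

It remains to calculate $c$. We expand $g=\sum_{j\ge0}g_j\phi_j$ in the orthonormal Laguerre functions $\phi_j=\sqrt2e^{-z}L_j(2z)$. Their Fourier transforms are $\sqrt2\,\zeta^j/(1-iq)$, where $\zeta=-(1+iq)/(1-iq)$. With $q=\tan(\theta/2)$ we have $\zeta=-e^{i\theta}$ and $(1+q^2)^{-1}=|1-\zeta|^2/4$. The kernel $\frac12e^{-|z-z'|}$ is then tridiagonal, with entries $\frac12$ on the diagonal and $-\frac14$ next to it. The image term is $\frac14\phi_0(z)\phi_0(z')$, and so
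\be
Q(g)=\frac34\sum_jg_j^2+\frac14\sum_jg_jg_{j+1}-\frac18g_0^2. \label{Q}
\ee
The functions $Y_n=ze^{-z}L^{(1)}_{n-1}(2z)$ satisfy $(1-\partial_z^2)Y_n=2nY_n/z$ and $\phi_{n-1}-\phi_n=2\sqrt2\,Y_n/n$. Since $(1-\partial_z^2)(zg)=z^{-1/6}\sigma$, integration by parts gives
\be
g_{n-1}-g_n=\frac{\sqrt2\,F_n}{n^2},\qquad F_n=\int_0^\infty Y_n(z)\,z^{-1/6}\sigma(z)\,dz. \label{diff}
\ee
We write $\sigma=\int e^{iqz}d\hat\sigma(q)$ and use $\sum_nt^{n-1}Y_n=z(1-t)^{-2}e^{-z(1+t)/(1-t)}$ to obtain
\be
\sum_{n\ge1}t^{n-1}F_n=\frac{\Gamma(11/6)}{(1-t)^{1/6}}\sum_{m\ge0}e_mt^mX_m,\qquad X_m=\int\frac{\zeta^m\,d\hat\sigma(q)}{(1-iq)^{11/6}},
\ee
where $e_m=(11/6)_m/m!$. The calculation can be completed because the exponents $7/6$ and $11/6$ add up to an integer:
\be
\langle X_mX_{m'}\rangle=D\int\frac{dq}{2\pi}\frac{\zeta^{m-m'}}{(1+q^2)^3}=\frac D{32}\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,|1-\zeta|^4\,\zeta^{m-m'}.
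\ee
We may therefore write $X_m=\sqrt{D/32}\,(\xi_m-2\xi_{m+1}+\xi_{m+2})$, with independent standard Gaussian variables $\xi_l$. Since $g_j\to0$ at large $j$, eqn.(\ref{diff}) gives $g_j=\frac14\sqrt D\,\Gamma(11/6)\sum_l\xi_l\,g_j^{(l)}$, where
\be
g_j^{(l)}=\sum_{n>j}\frac{c_n^{(l)}}{n^2},\qquad \sum_{n\ge1}c_n^{(l)}t^{n-1}=\frac{e_lt^l-2e_{l-1}t^{l-1}+e_{l-2}t^{l-2}}{(1-t)^{1/6}}, \label{gl}
\ee
and $e_{-1}=e_{-2}=0$. Eqns.(\ref{D}) and (\ref{cc}) now lead to
\be
c=\frac{455\sqrt3\;\Gamma(11/6)^2}{5832\,\rho}\,\frac{\Sigma}{C_K}=0.152189\,\frac\Sigma{C_K},\qquad \Sigma=\sum_{l\ge0}Q(g^{(l)}). \label{cS}
\ee
The same formula gives $c_0$, with $\Sigma$ replaced by $\Sigma_0=\sum_l\|g^{(l)}\|^2$.

The terms of these series are positive and elementary to evaluate. Writing $n^{-2}=-\int_0^1t^{n-1}\ln t\,dt$, we get $g_0^{(l)}=B_l-2B_{l-1}+B_{l-2}$, where $B_l=\frac65[\psi(l+\frac{11}6)-\psi(l+1)]$ and $B_{-1}=B_{-2}=0$. The other components follow from $g^{(l)}_j=g^{(l)}_{j-1}-c_j^{(l)}/j^2$. We drop the superscript and put $Z_l=e_{l-2}/(l-1)^2$. For $l\ge2$,
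\begin{align}
g_0=\dots=g_{l-2}&=b_l\equiv\frac{6(12l-1)}{l(l-1)(6l-1)(6l+5)},\qquad g_{l-1}=b_l-Z_l,\nonumber\\
g_l&=b_l+Z_l\Big(\frac56-\frac2l+\frac1{6l^2}\Big),\label{comp}\\
g_{l+1}&=g_l-\frac{e_l-\frac13e_{l-1}+\frac7{72}e_{l-2}}{(l+1)^2}.\nonumber
\end{align}
Let $N_l$ and $Q_l$ be the values of $\|g\|^2$ and of eqn.(\ref{Q}) when the sums over $j$ are stopped at $j=l$. They are as follows.
\[
\begin{array}{c|rrrr|rr}
l&g_0&g_{l-1}&g_l&g_{l+1}&N_l&Q_l\\\hline
0&1.06378&&1.06378&0.06378&1.13163&0.72423\\
1&-1.60924&-1.60924&0.39076&0.01576&2.74234&1.57738\\
2&0.36898&-0.63102&0.24398&0.01250&0.59386&0.33244\\
3&0.08951&-0.36882&0.17439&0.00994&0.18247&0.11395\\
4&0.03523&-0.25335&0.13443&0.00818&0.08598&0.05448\\
5&0.01744&-0.18998&0.10870&0.00691&0.04912&0.03123\\
6&0.00990&-0.15051&0.09084&0.00597&0.03139&0.01998\\
7&0.00615&-0.12380&0.07776&0.00524&0.02160&0.01375\\
8&0.00409&-0.10465&0.06780&0.00466&0.01567&0.00997\\
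9&0.00285&-0.09031&0.05998&0.00419&0.01182&0.00752\\\hline
\text{sum}&&&&&4.8659&2.8849
\end{array}
\]

Two kinds of terms have been left out, and we bound them in turn. The components with $j>l$ add to $N_l$ and to $Q_l$ amounts between 0 and $r_l^2=\sum_{j>l}g_j^2$. Let $d_m$ and $h_m$ be the coefficients of $t^m$ in $(1-t)^{-1/6}$ and $-(1-t)^{5/6}$. For $l\ge1$, the generating function in eqn.(\ref{gl}) is $t^{l-2}$ times
\[
e_l(1-t)^{11/6}-2e_l'(1-t)^{5/6}-\frac{e_l'}{6l-1}(1-t)^{-1/6},\qquad e_l'=\frac{5e_l}{6l+5}.
\]
Take $j>l$ and $m=j-l+1\ge2$. Only powers of $t$ beyond the $m$-th in this expression contribute to $g_j$. For the first two terms the coefficients of these powers are positive, and add up to $e_lh_m$ and $2e_l'd_m$. The third term gives a negative contribution, of size at most $e_l'd_m/[(6l-1)(l+1)]\le2e_l'd_m/(l+2)^2$. Hence $|g_j|\le(e_lh_m+2e_l'd_m)/(l+2)^2$. By Gauss's summation formula,
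\[
\sum_{m\ge2}h_m^2=\frac{\Gamma(8/3)}{\Gamma(11/6)^2}-\frac{61}{36}<0.078^2,\qquad \sum_{m\ge2}d_m^2=\frac{\Gamma(2/3)}{\Gamma(5/6)^2}-\frac{37}{36}<0.188^2,
\]
so that
\be
r_l\le\frac{e_l}{(l+2)^2}\Big(0.078+\frac{1.88}{6l+5}\Big). \label{r}
\ee
This gives $r_1^2+\dots+r_9^2<0.005$. For $l=0$ all the $g_j$ are positive, $g_2=0.02212$, and $g_j\le d_3/j$ for $j\ge3$. Thus $r_0^2<0.007$, while the term $\frac34g_1^2$ alone exceeds 0.003. The correction to each of the two sums in the table lies between 0.003 and 0.012.

The other omitted terms are those with $l\ge10$. Here $0<b_l\le2/[l^2(l-1)]$ and $e_{l-2}>6.58$, so that $b_l/Z_l\le0.31/l$. Eqns.(\ref{comp}) and (\ref{r}) give
\[
0.969\le-\frac{g_{l-1}}{Z_l}\le1,\qquad 0.633\le\frac{g_l}{Z_l}\le\frac56,\qquad |g_{l+1}|\le r_l\le0.107Z_l.
\]
We insert these in
\[
Q_l=\tfrac34(g_{l-1}^2+g_l^2)+\tfrac14g_{l-1}g_l+(l-\tfrac{11}8)b_l^2+\tfrac14b_lg_{l-1}+\tfrac14g_lg_{l+1}
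\]
and in $N_l$, and allow for $r_l^2$. The result is $0.82\le Q(g^{(l)})/Z_l^2\le1.11$ and $1.33\le\|g^{(l)}\|^2/Z_l^2\le1.72$. With $n=l-1\ge9$, Wendel's inequality [15] states that $(1+\frac5{6n})^{-1/6}\le\Gamma(n+\frac56)/[n^{5/6}\Gamma(n)]\le1$. Hence $\Gamma(11/6)^2Z_l^2$ lies between $0.97\,n^{-7/3}$ and $n^{-7/3}$. Comparison with an integral gives $0.0430<\sum_{n\ge9}n^{-7/3}<0.0433$, so $0.047<\sum_{l\ge10}Z_l^2<0.049$. Adding all the pieces, we have
\be
2.926<\Sigma<2.952,\qquad 4.931<\Sigma_0<4.963. \label{enc}
\ee
In particular, the fraction $\lambda=1-c/c_0$ of the stress removed by the pressure lies between 0.40 and 0.411.

We next show that the viscous layer changes only the additive constant in eqn.(\ref{law}). We use units with $u_*=\nu=1$. Kolmogorov scaling says nothing about the stirring close to the wall, so we let $\epsilon(z)\ge0$ be {\em any} bounded function with $z\epsilon(z)=\epsilon_1+O(z^{-\gamma})$ at large $z$, where $\epsilon_1>0$ and $0<\gamma\le\frac12$. In terms of $\eta=\ln z$ and $f(\eta)=zS$, eqn.(\ref{mom}) becomes
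\be
{\cal L}f\equiv\Lambda(\eta)f(\eta)-\int H\,f(\eta')\,d\eta'=1,\qquad \Lambda=e^{-\eta}+K/z. \label{L}
\ee
To estimate the kernels we use $0<R_k\le R_k(0)$, $G_k^N\le e^{-k|z-z'|}/k$ and
\[
\int_0^\infty G_1^D(z,s)\,s^{-1/6-\gamma'}ds\le C\,\omega_{\gamma'}(z),\qquad \omega_{\gamma'}(z)=\min(z,z^{-1/6-\gamma'}),
\]
for $\gamma'=0$ and $\gamma'=\gamma$. Here and below $C$ denotes various constants. For $z\le z'$ these give
\[
0\le H\le C\int_0^\infty\frac{dk}k\,e^{-k(z'-z)}\omega_0(kz)\,\omega_0(kz')\le Cz/z',
\]
that is, $H\le Ce^{-|\eta-\eta'|}$. The integral for $K/z$ is bounded by $C\int\omega_0(s)^2s^{-2}ds$. All the integrals thus converge without a cut-off, including those in eqn.(\ref{cc}). Further, $[s\epsilon(s)\,s'\epsilon(s')]^{1/6}$ differs from $\epsilon_1^{1/3}$ by at most $C(s^{-\gamma}+s'^{-\gamma})$. The same estimates, with one factor $\omega_0$ replaced by $k^\gamma\omega_\gamma$, give
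\be
K/z=c_0\epsilon_1^{1/3}+O(z^{-\gamma}),\qquad \int H\,d\eta'=\lambda c_0\epsilon_1^{1/3}+O(z^{-\gamma}). \label{asy}
\ee
It follows that $\Lambda$ is bounded below by a positive constant.

Now $0\le k^2G_k^N\le1$ as an operator. Applying this to $wS$ shows that $\iint HSS\,dz\,dz'\le\frac12\int KS^2dz$. Thus ${\cal L}\ge\Lambda/2$ on $L^2(d\eta)$, and ${\cal L}$ has a bounded inverse. We extend this to weighted spaces by the argument of Combes and Thomas [16]. Conjugating ${\cal L}$ with $e^{-\delta|\eta|}$ or $e^{\delta\eta}$ changes its kernel by at most $Ce^{-|\eta-\eta'|}(e^{\delta|\eta-\eta'|}-1)$, which has operator norm $O(\delta)$. For small $\delta<\gamma$ the conjugated operators are therefore invertible.

The first weight shows that eqn.(\ref{L}) has exactly one solution with $e^{-\delta|\eta|}f\in L^2$. Put $f_\infty=1/(c\,\epsilon_1^{1/3})$, and let $\tilde f=f-f_\infty$ for $\eta>0$ and $\tilde f=f$ for $\eta<0$. By eqn.(\ref{asy}), ${\cal L}\tilde f$ is bounded for $\eta<0$ and is $O(e^{-\gamma\eta})$ for $\eta>0$. The second weight, together with uniqueness, gives $e^{\delta\eta}\tilde f\in L^2$. The Schwarz inequality then gives $|\int H\tilde f\,d\eta'|\le Ce^{-\delta\eta}$. Dividing the equation by $\Lambda$, we see that $\tilde f=O(e^{-\delta\eta})$ for $\eta>0$ and $\tilde f=O(e^{(1-\delta)\eta})$ for $\eta<0$. We can now integrate from the wall, where $U=0$:
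\be
U(z)=f_\infty\ln z+B+O(z^{-\delta}),\qquad B=\int_{-\infty}^\infty\tilde f\,d\eta. \label{prof}
\ee
The production $\tau S=(1-S)S$ behaves as $f_\infty/z$. The balance (\ref{bal}) holds at large $z$, in the sense that $\epsilon/\tau S\to1$, if and only if $\epsilon_1=f_\infty$. This is again $f_\infty=c^{-3/4}$, whatever the stirring may be near the wall.

So far we have taken $\epsilon$ to fall as $1/z$. This too follows from the balance, within a wide class of profiles. Consider any solution of eqn.(\ref{L}) with $f$ and $\epsilon$ bounded and $\epsilon/\tau S\to1$. Let $f_-$ and $f_+$ be the lower and upper limits of $f$ at large $z$, and suppose only that $0<f_+\le6f_-$. Then $z\epsilon$ has the same two limits. By scaling, $K/z$ and $\int Hf\,d\eta'$ are integrals of $[s\epsilon(s)\,s'\epsilon(s')]^{1/6}$, and of this quantity times $f$, over the ratios $s/z$, $s'/z$ and $z'/z$. The weights are positive and independent of $z$, with totals $c_0$ and $\lambda c_0$. Taking limits in eqn.(\ref{L}) along sequences on which $f\to f_\pm$, we get by Fatou's lemma
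\be
c_0f_+f_-^{1/3}\le1+\lambda c_0f_+^{4/3},\qquad c_0f_-f_+^{1/3}\ge1+\lambda c_0f_-^{4/3}.
\ee
If $f_+>f_-$, subtraction gives $(f_+/f_-)^{1/3}+(f_-/f_+)^{1/3}\ge1/\lambda>2.43$. But the left side is below 2.37 when $f_+\le6f_-$. Hence $f_+=f_-$, and the two inequalities reduce to $cf_+^{4/3}=1$. Every such solution has $z\,dU/dz\to c^{-3/4}$.

The law of the wall thus holds in the model, and eqns.(\ref{kc}) and (\ref{cS}) give its coefficient as
\be
\kappa=\left[\frac{455\sqrt3\;\Gamma(11/6)^2\,\Sigma}{5832\,\rho\,C_K}\right]^{3/4}.
\ee
By eqn.(\ref{enc}),
\be
0.545<\kappa\,C_K^{3/4}<0.549 .
\ee
The value $C_K=1.58$ found in isotropic turbulence [17] leads to
\be
\kappa\simeq0.388 ,
\ee
to be compared with $0.384\pm0.004$, $0.387$ and $0.39\pm0.02$ [3,4]. As $C_K$ goes over the commonly quoted range from 1.5 to 1.62, $\kappa$ goes from 0.40 to 0.38.

The amplitude (\ref{D}) can be tested without reference to the wall. From eqn.(\ref{V}), the longitudinal relative diffusivity of two tracers is $k_R\,\epsilon^{1/3}r^{4/3}$, with
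\[
k_R=\frac{9\,\Gamma(-4/3)}{91\pi^2}\,D=\frac{10}{9\,\Gamma(1/3)\,\rho\,C_K}.
\]
Richardson's diffusion equation then gives $\langle r^2\rangle=g_R\,\epsilon t^3$ with $g_R=1144k_R^3/81$ [18]. For $C_K=1.58$ this is 0.53, and the observed values are 0.5 to 0.55 [19].

These results are exact for the model, and are not theorems about the Navier Stokes equation. Real eddies are not white in time. Eqn.(\ref{stir}) is also not the only way to impose the local amplitude. Rough estimates with other prescriptions move $\kappa$ by 10 to 20 per cent, so agreement at the level of one per cent must be partly fortuitous. A passive scalar feels only the first term of eqn.(\ref{tau}), which makes the turbulent Prandtl number $c/c_0\simeq0.59$, well below the observed 0.84 [20]. The constant $B$ depends on the stirring in the viscous layer and is not predicted. Finally, for $\nu>0$ we have constructed solutions which satisfy eqn.(\ref{bal}) at large $z$, but not ones which satisfy it at every $z$.

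In summary, we have calculated the stress of a randomly stirred shear flow exactly, with the pressure and the wall included, and have shown that the mean profile is logarithmic. The wall itself limits the size of the eddies that carry the stress, so the cut-off and the anisotropic force of [5], and the unknown length ratio of [7], are no longer needed. The K\'arm\'an constant is then determined by the Kolmogorov constant alone, and the discrepancy of about 35 per cent between [5] and present data is reduced to within the uncertainty of the data.

\end{document}
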